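\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\ensuremath{\mathrm{G}_2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Lie}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Classification of soliton solutions for the Laplacian coflow \\ of warped $\G$-structures over nearly K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solitons of the Laplacian coflow $\frac{\partial}{\partial t}\psi=-\Delta_d\psi$ on warped products of an interval or a circle with a compact nearly K\"ahler $6$-manifold $N$. Karigiannis, McKay and Tsui reduced this problem to a third order equation and found three special types of solution. We determine all maximal solutions and the geometry of their ends, for every value of the soliton constant and with no assumption on the vector field. Any two distinct coclosed warped cones are joined by exactly one complete expander on $N\times\R$, and there is a parallel statement for steady solitons. The complete shrinkers on $N\times\R$ are the cylinders, a one-parameter family with one conical and one cylindrical end, and a two-parameter family with two cylindrical ends. For $N=S^6$ we also find all complete $\G$-invariant solitons on $\R^7$, and we show that the only $\G$-invariant soliton on $S^7$ is the round one.
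\end{abstract}

\tableofcontents

\section{Introduction}

The study of flows of $\G$-structures goes back to Bryant~\cite{Bryant}, who evolved a closed $3$-form $\ph$ by its Hodge Laplacian. The counterpart for \emph{coclosed} structures is the Laplacian coflow $\frac{\partial}{\partial t}\psi=-\Delta_d\psi$ of the dual $4$-form $\psi$, introduced by Karigiannis--McKay--Tsui~\cite{KMT}. A \emph{soliton} for this flow is a solution of
\begin{equation}\label{soliton}
-\Delta_d\psi=\Lie_X\psi+\lambda\psi,\qquad d\psi=0,
\end{equation}
where $X$ is a vector field and $\lambda$ is a constant. It is called expanding, steady or shrinking according as $\lambda>0$, $\lambda=0$ or $\lambda<0$.

\begin{remark}
Much of the later literature, such as~\cite{Grigorian13}, uses the flow with the opposite sign. This replaces $(X,\lambda)$ by $(-X,-\lambda)$, so our results apply to that flow after exchanging the words ``expanding'' and ``shrinking''. Short-time existence for the coflow is not known in general, and we never use it.
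\end{remark}

The solitons considered in~\cite{KMT} are warped products $N^6\times L^1$, with $X$ tangent to the $1$-manifold $L^1$. They were all found there when $N$ is Calabi-Yau. When $N$ is nearly K\"ahler, the problem was reduced to a third order ordinary differential equation. The torsion-free cone, the cylinder and the sine-cone were identified as solutions, and the general solution was left open. Grigorian~\cite{Grigorian16} later studied the same ansatz for his modified coflow, treating in the nearly K\"ahler case those solutions for which one of the unknowns is constant. Manero--Otal--Villacampa~\cite{MOV} considered the coflow on products warped in the circle direction, and homogeneous solitons were constructed in~\cite{BF,KL,MS,MSa}. As far as we know, the cylinder and the flat and round structures for $N=S^6$ have remained the only known complete solitons in the nearly K\"ahler ansatz.

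In this paper we classify all the solitons in this ansatz. We show that each end of a maximal solution is either complete or a \emph{tip}. A tip is a conical point modelled on the torsion-free cone over $N$, and it is a smooth point when $N=S^6$. The ansatz contains a family of coclosed cones $\psi_\sigma$, indexed by a \emph{slope} $\sigma\in\R$, and the classification is as follows.
\begin{itemize}
\item \emph{Expanders} (Theorem~\ref{expthm}). Each cone $\psi_\sigma$ is the asymptotic cone of exactly one expander with a tip. Any two distinct cones are the asymptotic cones of exactly one complete expander on $N\times\R$. There are no other solutions.
\item \emph{Steady solitons} (Theorem~\ref{expthm}). The same statement holds with the slope replaced by another real invariant $m$ of the end. The end is conical when $m=0$, and otherwise the warping function grows like the cube root of the distance.
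\item \emph{Shrinkers} (Theorem~\ref{shrthm}). Besides the three known types, there is a one-parameter family with a tip and a cylindrical end. There is exactly one solution with a conical end of each slope $\sigma\neq0$, and its other end is cylindrical. All remaining solutions have two cylindrical ends, and they form a two-parameter family.
\end{itemize}
We do not obtain closed formulas for the new solitons. The proofs rest on a first order form of the equations and on two monotonicity formulas.

Section~\ref{reviewsec} recalls the ansatz. In Section~\ref{eqsec} we derive the first order system and the monotonicity formulas, and in Section~\ref{endsec} we analyze the ends. Sections~\ref{expsec} and~\ref{shrsec} treat the cases $\lambda\geq0$ and $\lambda<0$, respectively. Section~\ref{spheresec} gives the consequences for compact solitons and for $N=S^6$.

Cohomogeneity one solitons for other flows of $\G$-structures have been studied by Haskins--Nordstr\"om and Haskins--Juneman--Nordstr\"om~\cite{HN,HJN} for the Laplacian flow, and by Ivey--Karigiannis~\cite{IK} for the isometric flow. Our solutions also have close analogues in mean curvature flow, namely the rotationally symmetric translators of~\cite{CSS} and the conical shrinking ends of Kleene--M\o ller~\cite{KM}. These analogies guided us, but we use no results from those papers. Our tools from ordinary differential equations are classical: invariant manifolds, the comparison principle for cooperative systems, and a Pr\"ufer angle.

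{\em Note:} A prime denotes the derivative in the arclength coordinate $r$ on $L^1$. A subscript $h$ denotes the derivative with respect to the warping function $h$, when that is used as the coordinate. We write $\mu=-\lambda/4$ throughout, so shrinkers have $\mu>0$.

\section{Review of warped $\G$-structures} \label{reviewsec}

We use the conventions of~\cite{KMT}. Let $(N^6,g_6,\omega,\Omega)$ be a compact connected nearly K\"ahler manifold, so that
\begin{equation}\label{NK}
d\omega=-3\Re\Omega,\qquad d\Omega=4i\,\frac{\omega^2}{2}.
\end{equation}
Let $L^1$ be an open interval or a circle. Given functions $h>0$ and $\alpha\in\R/2\pi\mathbb Z$ on $L^1$, put $\Theta=h^3e^{i\alpha}\Omega$. The associated \emph{warped $\G$-structure} on $M^7=N^6\times L^1$ is
\begin{equation}\label{ansatz}
\ph=\Re\Theta-h^2dr\wedge\omega,\qquad \psi=-dr\wedge\Im\Theta-h^4\frac{\omega^2}{2},\qquad g_7=dr^2+h^2g_6 .
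\end{equation}
In the notation of~\cite{KMT} we have $G=1$ and $\alpha=3\theta$. The Hodge star exchanges $\Re\Theta$ with $-dr\wedge\Im\Theta$, and $h^2dr\wedge\omega$ with $h^4\omega^2/2$. From~\eqref{NK} we get $d\psi=2h^3(\cos\alpha-h')\,dr\wedge\omega^2$, so the structure is coclosed if and only if $h'=\cos\alpha$. We assume this from now on, and set
\[
a=\alpha',\qquad b=\frac{\sin\alpha}{h},\qquad c=\frac{\cos\alpha}{h},\qquad u=a-b .
\]
Up to sign, $a$ and $b$ are the eigenvalues of the torsion tensor; see~\cite{Grigorian16}, where the torsion components are also used as unknowns. Using~\eqref{NK} again,
\begin{equation}\label{dphi}
d\ph=-(a+3b)\,dr\wedge\Im\Theta-4bh^4\frac{\omega^2}{2},\qquad \ast d\ph=(a+3b)\Re\Theta-4bh^2dr\wedge\omega .
\end{equation}

Where $h'\neq0$ we can use $h$ as the coordinate, and then
\[
\psi=-h^3dh\wedge(\Im\Omega+\tan\alpha\,\Re\Omega)-h^4\frac{\omega^2}{2}.
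\]
Replacing $\tan\alpha$ by a constant $\sigma$ gives the coclosed cone $\psi_\sigma$, with metric $(1+\sigma^2)dh^2+h^2g_6$. The cone $\psi_0$ is torsion-free.

\begin{definition}
An end of $L^1$ is called
\begin{itemize}
\item a \emph{tip} if $h\to0$;
\item \emph{conical}, with slope $\sigma$ and rate $-\nu$, if $h\to\infty$, $h'\neq0$, and $\partial_h^k(\tan\alpha-\sigma)=O(h^{-\nu-k})$ for all $k\geq0$;
\item \emph{cylindrical} if $|r|\to\infty$ and $(h,\alpha)$ converges exponentially, with all derivatives, to $(h_*,\pm\frac\pi2)$ for some $h_*>0$.
\end{itemize}
\end{definition}

\section{The soliton equations} \label{eqsec}

\subsection{Reduction to a first order system}

We first show that nothing is lost by taking $X$ tangent to $L^1$.

\begin{lemma}\label{Xlemma}
If a warped $\G$-structure satisfies~\eqref{soliton} for some vector field $X$, then it satisfies~\eqref{soliton} with the same $\lambda$ and a vector field of the form $s(r)\partial_r$.
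\end{lemma}
\begin{proof}
Let $\mathcal I$ be the algebra generated by $dr$, $\omega$, $\Re\Omega$, $\Im\Omega$ and the functions of $r$. It is preserved by $d$ and $\ast$, so $\Lie_X\psi\in\mathcal I$ by~\eqref{soliton}. Write $X=f\partial_r+Y$ with $Y$ tangent to $N$, let $s(r)$ be the mean of $f$ over $N\times\{r\}$, and put $\xi=(X-s\partial_r)\hook\psi$. Then $d\xi\in\mathcal I$.

The form $Y\hook\psi$ is pointwise orthogonal to $\mathcal I$, because $\R^6$ has no nonzero $\mathrm{SU}(3)$-invariant linear functional. Also $f-s$ has mean zero on each slice. So $\xi$ is $L^2$-orthogonal to all compactly supported forms in $\mathcal I$. Applying this to $d^*(\eta\,d\xi)$, for cutoff functions $\eta(r)\geq0$, gives $d\xi=0$. That is, $\Lie_X\psi=\Lie_{s\partial_r}\psi$.
\end{proof}

\begin{proposition}\label{systemprop}
The warped solitons with $X=s\partial_r$ and $\lambda=-4\mu$ correspond bijectively to the solutions $(h,\alpha,v)$, with $h>0$, of
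\begin{equation}\label{system}
h'=\cos\alpha,\qquad \alpha'=hv\cos\alpha+\Big(\mu h-\frac3h\Big)\sin\alpha,\qquad v'=-\frac{4\alpha'}{h^2}.
\end{equation}
The correspondence is given by
\begin{equation}\label{vdef}
s+i(a+3b)=he^{i\alpha}(\mu+iv).
\end{equation}
\end{proposition}
\begin{proof}
Since $\Delta_d\psi=d{\ast}d\ph$, the soliton equation says that $d(\ast d\ph+X\hook\psi)=4\mu\psi$. Define real functions $n$ and $v$ by $s+i(a+3b)=he^{i\alpha}(n+iv)$. By~\eqref{dphi} and $X\hook\psi=-s\Im\Theta$,
\[
\ast d\ph+X\hook\psi=h^4v\Re\Omega-h^4n\Im\Omega-4h\sin\alpha\,dr\wedge\omega .
\]
The exterior derivative of this form is
\[
\big((h^4v)'-12h\sin\alpha\big)dr\wedge\Re\Omega-(h^4n)'dr\wedge\Im\Omega-4h^4n\frac{\omega^2}{2}.
\]
It equals $4\mu\psi$ if and only if $n=\mu$ and
\begin{equation}\label{peq}
(h^4v)'=4hw\sin\alpha,\qquad\text{where } w=3-\mu h^2 .
\end{equation}
The imaginary part of~\eqref{vdef} is the second equation in~\eqref{system}, and given this,~\eqref{peq} is equivalent to the third. The real part of~\eqref{vdef} determines $s$.
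\end{proof}

Apart from translations in $r$, the system has the symmetries
\[
\mathcal R\colon(r,\alpha)\mapsto(-r,\alpha+\pi),\qquad
\mathcal C\colon(\alpha,v)\mapsto(-\alpha,-v),\qquad
(r,h,v,\mu)\mapsto(\ell r,\ell h,\ell^{-2}v,\ell^{-2}\mu)\quad(\ell>0),
\]
where the variables not shown are unchanged. After reflecting $L^1$, the map $\mathcal R$ just replaces $\ph$ by $-\ph$ and leaves $\psi$ and $X$ as they are. We call two solutions \emph{equivalent} if they differ by a translation and possibly by $\mathcal R$. From now on a \emph{solution} means a maximal solution of~\eqref{system}, defined on $(r_-,r_+)$.

\subsection{Two monotonicity formulas}

We have $b'=cu$ and $c'=-ab-c^2$. Multiplying~\eqref{vdef} by $e^{-i\alpha}/h$ and taking real parts gives
\begin{equation}\label{constraint}
\mu=sc+ab+3b^2 .
\end{equation}
The derivative of the right side of~\eqref{vdef} is $(c+ia)\big(s+i(a+3b)\big)-4ia(c+ib)$. Hence
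\begin{equation}\label{poly}
s'=cs-au=\mu-a^2-3b^2,\qquad a'=as-6cu,\qquad u'=as-7cu .
\end{equation}

\begin{proposition}\label{monoprop}
The functions
\[
Q=\frac{s+c}{h}=\Big(\mu+\frac1{h^2}\Big)\cos\alpha-v\sin\alpha,\qquad E=h^8\big(20\cos^2\alpha+4\mu h^2-15\big)
\]
satisfy
\begin{equation}\label{mono}
Q'=-\frac{a^2+2c^2}{h},\qquad E'=40\,h^9Q\cos^2\alpha .
\end{equation}
\end{proposition}
\begin{proof}
We have $(s+c)'=cs-a^2-c^2$ and $(1/h)'=-c/h$, which gives the first formula. Using $h^{-2}=b^2+c^2$ and then~\eqref{constraint},
\[
E'=40h^9\cos\alpha\,\big(4c^2-3(b^2+c^2)+\mu-ab\big)=40h^9\cos\alpha\,(c^2+sc),
\]
which is the second.
\end{proof}

Note that $\mathcal C$ preserves $Q$ and $E$, while $\mathcal R$ preserves $E$ and changes the sign of $Q$. The equilibria of~\eqref{system} are the points with $\cos\alpha=w=0$. They exist only when $\mu>0$, and they are the cylinders of~\cite{KMT}.

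\begin{lemma}\label{basic}
Consider a nonconstant solution.
\begin{enumerate}[(i)]
\item We have $Q'<0$ everywhere, and $h''=w/h\neq0$ at each critical point of $h$.
\item If $r_+<\infty$, then $h\to0$ as $r\to r_+$.
\item Every limit point in $\{h>0\}$ of the solution as $r\to r_+$ is an equilibrium.
\end{enumerate}
The same statements hold at $r_-$.
\end{lemma}
\begin{proof}
Where $\cos\alpha=0$ we have $a=-w\sin\alpha/h$, and $w\neq0$ since we are not at an equilibrium. This proves (i). If $r_+<\infty$, then $h$ has a finite limit because $|h'|\leq1$. Were the limit positive, $v$ would be bounded by~\eqref{peq} and the solution would extend. This proves (ii). For (iii), the existence of a limit point forces $r_+=\infty$. As $Q$ is monotone, it is constant on the orbit through that point, and (i) applies.
\end{proof}

\subsection{Branches}

On an interval where $h'\neq0$ we can apply $\mathcal R$ to arrange that $h'>0$ and $|\alpha|<\frac\pi2$. We call such a piece of a solution a \emph{branch}, and regard $\alpha$ and $v$ on it as functions of $h$. With $p=h^4v$ the equations become
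\begin{equation}\label{branch}
\alpha_h=\frac{p}{h^3}-\frac{w}{h}\tan\alpha,\qquad p_h=4hw\tan\alpha .
\end{equation}
For every constant $\beta$, the third equation in~\eqref{system} gives
\begin{equation}\label{vident}
\Big(v+\frac{4(\alpha-\beta)}{h^2}\Big)'=-\frac{8(\alpha-\beta)}{h^3}\,h' .
\end{equation}
Taking $\beta=0$ and integrating, we find that on any branch
\begin{equation}\label{vest}
|v(h_2)-v(h_1)|\leq\frac{4\pi}{h_1^2}\qquad\text{for } h_1\leq h_2 .
\end{equation}
Together with Lemma~\ref{basic}(iii), this has the following consequence.

\begin{lemma}\label{monend}
If $h'\neq0$ near an end, then at that end either $h\to0$, or $h\to\infty$, or the solution has an equilibrium as a limit point.
\end{lemma}

\section{The ends of a soliton} \label{endsec}

\subsection{Tips}

\begin{proposition}\label{tipprop}
For all $\mu,a_0\in\R$ there is a unique solution $S(a_0)$ with $r_-=0$ such that $h$ and $\alpha$ extend to odd analytic functions of $r$ near $0$, with $\alpha'(0)=a_0$. It depends analytically on $(\mu,a_0)$. The function $s$ is also odd and analytic, and
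\begin{equation}\label{tipexp}
h=r+O(r^3),\qquad \alpha=a_0r+O(r^3),\qquad h^2v=4a_0r+O(r^3),\qquad s=(\mu-4a_0^2)r+O(r^3).
\end{equation}
Every solution with a tip is equivalent to some $S(a_0)$.
\end{proposition}
\begin{proof}
Suppose that $h\to0$ at an end. Near that end $2\leq w\leq4$, so all critical points of $h$ there are strict minima, and there is at most one. Thus the end is a branch on some $(0,h_1]$. We first show that $\alpha$ and $P=h^2v$ tend to $0$. This is clear if $\alpha\equiv p\equiv0$. Otherwise $(\alpha,p)$ never vanishes.

By~\eqref{branch}, $(\alpha p)_h>0$ wherever $\alpha p=0$. So if $\alpha p\leq0$ somewhere, then $\alpha p<0$ for all smaller $h$. There $h|\alpha|_h\leq-2|\alpha|$, which makes $\alpha$ unbounded as $h\to0$, a contradiction. Hence $\alpha p>0$, and using $\mathcal C$ we may assume $\alpha,p>0$.

By~\eqref{poly}, $a'=6bc>0$ wherever $a=0$. So if $a\leq0$ somewhere, then $a<0$ for all smaller $h$. In that case $\alpha$ increases and $v$ decreases as $h\to0$. Then $h\alpha_h=h^2v-w\tan\alpha$ is eventually below a negative constant, and again $\alpha$ is unbounded. Hence $a>0$, and $\alpha$ decreases to a limit $\alpha_0\in[0,\frac\pi2)$ as $h\to0$. Now~\eqref{branch} gives, for some $p_0\geq0$,
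\[
p=p_0+(6\tan\alpha_0+o(1))h^2,\qquad h\alpha_h=\frac{p_0}{h^2}+3\tan\alpha_0+o(1).
\]
Since $\alpha$ is bounded, $p_0=\alpha_0=0$. Thus $(\alpha,P)\to(0,0)$.

Put $z=\mu h^2$ and let a dot denote $h\,\partial_h$. Then
\begin{equation}\label{auto}
\dot\alpha=P-(3-z)\tan\alpha,\qquad \dot P=-2P+4(3-z)\tan\alpha,\qquad \dot z=2z .
\end{equation}
The origin is a hyperbolic equilibrium, with eigenvalues $1$, $2$ and $-6$, and its unstable plane is $\{P=4\alpha\}$. By the analytic unstable manifold theorem~\cite[Chapter 13]{CL}, the solutions which tend to the origin as $h\to0$ are those which lie, for small $h$, on an analytic graph $P=\Phi(\alpha,z)$ tangent to this plane. The symmetry $\mathcal C$ shows that $\Phi$ is odd in $\alpha$. So on the graph
\[
h\alpha_h=\alpha\big(1+R(\alpha^2,\mu h^2)\big),\qquad R\text{ analytic},\quad R(0,0)=0 .
\]
This gives $\alpha=O(h^{1/2})$, hence $R=O(h)$ along the solution. Therefore $A=\alpha/h$, which satisfies
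\[
A_h=h^{-1}A\,R(h^2A^2,\mu h^2),
\]
has a finite limit $a_0$. The right side of this equation is analytic in $(h,A,\mu)$ across $h=0$, and it is odd in $h$. So for each $a_0$ there is exactly one solution with $A(0)=a_0$. It is even in $h$ and analytic in $(h,\mu,a_0)$. The remaining claims follow from $dr=\sec\alpha\,dh$ and $s=\mu h\cos\alpha-Pb$.
\end{proof}

The solution $S(0)$ is the torsion-free cone $h=r$, $\alpha=0$, $s=\mu r$. If $\mu=4a_0^2>0$, then $S(a_0)$ is the sine-cone $h=a_0^{-1}\sin a_0r$, $\alpha=a_0r$, $s=0$. The two sine-cones $S(\pm a_0)$ are equivalent.

\subsection{Ends at infinity}

On a branch defined for all large $h$, the limit
\[
m=\lim_{h\to\infty}v
\]
exists by~\eqref{vest}. We call it the \emph{invariant} of the end; it is unchanged by $\mathcal R$. By~\eqref{vident},
\begin{equation}\label{mformula}
v+\frac{4(\alpha-\beta)}{h^2}=m+8\int_h^\infty\frac{\alpha(x)-\beta}{x^3}\,dx .
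\end{equation}

\begin{proposition}\label{infprop}
Consider a branch defined for all large $h$, with invariant $m$.
\begin{enumerate}[(i)]
\item If $\mu\neq0$, the end is conical with slope $\sigma=-m/\mu$ and rate $-2$. Both $s/h$ and $Q$ tend to $\mu\sqrt{1+\sigma^2}$.
\item If $\mu=0$ and $m=0$, the end is conical with slope $0$ and rate $-6$.
\item If $\mu=0$ and $m\neq0$, then $\tan\alpha\sim mh^2/3$ and $h^3\sim9|r|/|m|$.
\end{enumerate}
In every case $\alpha$ has a limit which depends only on $\mu$ and $m$.
\end{proposition}
\begin{proof}
(i) Write $\alpha_h=hD$, where $D=v+(\mu-3h^{-2})\tan\alpha$. Fix $\epsilon>0$. For large $h$ we have $\pm D/\mu\geq\epsilon/2$ whenever $\pm(\tan\alpha-\sigma)\geq\epsilon$. If $\mu<0$, this drives $\tan\alpha$ into $[\sigma-\epsilon,\sigma+\epsilon]$ and keeps it there. If $\mu>0$, then $\tan\alpha$ lies in this interval for all large $h$, since otherwise $\alpha$ would be unbounded. Thus $\tan\alpha\to\sigma$ and $D\to0$, and the limits of $s/h$ and $Q$ follow from~\eqref{vdef}. Moreover
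\begin{equation}\label{Deq}
D_h=h\Lambda D+6h^{-3}\tan\alpha,\qquad \Lambda=(\mu-3h^{-2})\sec^2\alpha-4h^{-2}\to\mu(1+\sigma^2)\neq0 .
\end{equation}
By variation of constants, a polynomially bounded solution of $y_h=h\Lambda y+O(h^{-j})$ is $O(h^{-j-1})$. Hence $D=O(h^{-4})$.

Suppose that $\partial_h^iD=O(h^{-4-i})$ for $i<k$. Then $\partial_h^i\alpha=O(h^{-2-i})$ and $\partial_h^i(h\Lambda)=O(h^{1-i})$ for $1\leq i\leq k$. Differentiating~\eqref{Deq} shows that $y=\partial_h^kD$ is polynomially bounded and that $y_h=h\Lambda y+O(h^{-3-k})$. So $y=O(h^{-4-k})$. By induction this holds for all $k$, which gives the rate $-2$.

(ii) Here $P=h^2v$ is bounded by~\eqref{vest}, so $s=-Pb\to0$. By~\eqref{poly}, $s$ is nonincreasing, so $s\geq0$ and $P\alpha\leq0$. Then $h(\alpha^2)_h\leq-6\alpha^2$ by~\eqref{branch}. Hence $\alpha\to0$, and $P\to0$ by~\eqref{mformula} with $\beta=0$. So the solution lies on the stable curve of the origin in~\eqref{auto}, whose eigenvalue is $-6$.

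(iii) Using $\mathcal C$ we may assume $m>0$. The function $y=h^{-2}\tan\alpha$ satisfies
\[
hy_h=(1+h^4y^2)(v-3y)-2y .
\]
Fix a small $\epsilon>0$ and let $h$ be large. If $y\leq m/10$, the right side is at least $v-5y\geq m/4$. If $m/10\leq y\leq m/3-\epsilon$, it is at least $m/4$ because of the factor $h^4$. If $y\geq m/3+\epsilon$, it is at most $-m/4$. Hence $y\to m/3$, and $r_h=\sec\alpha\sim mh^2/3$.
\end{proof}

\section{The case when $\lambda\geq0$} \label{expsec}

In this section $\mu\leq0$, so $w\geq3$ and the system~\eqref{branch} is cooperative.

\subsection{A comparison principle}

\begin{lemma}\label{comp}
Let $\mu\leq0$, and let $(\alpha,v)$ and $(\tilde\alpha,\tilde v)$ be distinct branches on $[h_1,\infty)$. If $\tilde\alpha\geq\alpha$ and $\tilde v\geq v$ at $h_1$, then their invariants satisfy $\tilde m>m$.
\end{lemma}
\begin{proof}
Write $\delta\alpha=\tilde\alpha-\alpha$, and similarly for the other functions. By~\eqref{branch}, for some continuous $K\geq1$,
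\begin{equation}\label{diff}
(\delta\alpha)_h=h^{-3}\delta p-h^{-1}wK\,\delta\alpha,\qquad(\delta p)_h=4hwK\,\delta\alpha .
\end{equation}
The off-diagonal coefficients are positive, so $\delta\alpha>0$ and $\delta v>0$ for $h>h_1$. Hence $\tilde m\geq m$. The function $\Psi=h^2\delta v+4\delta\alpha$ is positive, and it is increasing because $\Psi_h=2h\,\delta v$. If $\tilde m=m$, then $\delta\alpha\to0$ by Proposition~\ref{infprop}, and~\eqref{mformula} gives $\Psi=8h^2\int_h^\infty x^{-3}\delta\alpha\,dx\to0$. This is a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{expthm}
Let $\lambda\geq0$. Up to equivalence, the solutions are exactly the following.
\begin{enumerate}[(i)]
\item For each $m\in\R$, one solution with a tip and an end at infinity with invariant $m$.
\item For each unordered pair of distinct real numbers $m_+,m_-$, one complete solution on $N\times\R$ whose two ends have these invariants.
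\end{enumerate}
If $\lambda>0$, an end with invariant $m$ is conical with slope $4m/\lambda$ and rate $-2$. If $\lambda=0$, it is conical with slope $0$ and rate $-6$ when $m=0$, and $h^3\sim9|r|/|m|$ when $m\neq0$.
\end{theorem}
\begin{proof}
There are no equilibria, and by Lemma~\ref{basic}(i) the function $h$ has at most one critical point, which is a minimum. By Lemma~\ref{monend}, either $h$ is monotone with range $(0,\infty)$, or $h$ has a minimum and tends to $\infty$ at both ends. The asymptotics are given by Proposition~\ref{infprop}.

\emph{Solutions with a tip.} In the first case the solution is equivalent to $S(a_0)$ for a unique $a_0$. Conversely $h$ is increasing on every $S(a_0)$. Let $m(\mu,a_0)$ be the invariant of its end at infinity. This function is odd in $a_0$, and it is continuous in $(\mu,a_0)$ by the uniform estimate~\eqref{vest}. It is strictly increasing in $a_0$ by~\eqref{tipexp} and Lemma~\ref{comp}, so in particular $m(0,1)>0$. By scaling, $m(\mu,a_0)=a_0^2\,m(\mu/a_0^2,1)$ for $a_0>0$, which tends to $\infty$ with $a_0$. So $a_0\mapsto m(\mu,a_0)$ is a bijection of $\R$. This gives (i).

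\emph{Solutions with a minimum.} In the second case the solution is complete since $|h'|\leq1$. It is equivalent to a unique solution with $(h,\alpha,v)=(h_0,\frac\pi2,v_0)$ at $r=0$, and every $h_0>0$ and $v_0\in\R$ occur. The half $r>0$ is a branch on $(h_0,\infty)$. Let $F(h_0,v_0)$ be its invariant. The symmetry $\mathcal{RC}$ shows that the invariant of the other end is $-F(h_0,-v_0)$. By~\eqref{vest} the function $F$ is continuous, and by~\eqref{mformula} with $\beta=\frac\pi2$,
\begin{equation}\label{Feq}
F(h_0,v_0)-v_0=8\int_{h_0}^\infty\frac{\frac\pi2-\alpha}{h^3}\,dh\ \in\ \Big(0,\frac{4\pi}{h_0^2}\Big).
\end{equation}

We claim that $F$ is strictly increasing in $v_0$. Take two branches with the same $h_0$ and with $\tilde v_0>v_0$. As $h\to h_0$ we have $\delta\alpha\to0$, while $\delta p$ has a positive limit. If $\delta\alpha$ were negative for all $h$ near $h_0$, it would be increasing there by~\eqref{diff}, which is absurd. So $\delta\alpha\geq0$ and $\delta v>0$ at some $h_1>h_0$, and Lemma~\ref{comp} proves the claim.

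Consequently, for each $h_0>0$ and $m\in\R$ there is a unique $v_0$ with $F(h_0,v_0)=m$, and it is continuous in $h_0$. Write it as $v_0=m-J(h_0,m)$, so that $J$ is the integral in~\eqref{Feq}. We now show that $J(\cdot,m)$ decreases strictly from $\infty$ to $0$.

That $J\to0$ as $h_0\to\infty$ is clear from~\eqref{Feq}. Next take two such branches with the same $m$ and with $h_0<\tilde h_0$. Then $\tilde\alpha>\alpha$ just beyond $\tilde h_0$. If $\tilde\alpha=\alpha$ at some point, then Lemma~\ref{comp} would apply there in one order or the other, and the invariants would differ. So $\tilde\alpha>\alpha$ on all of $(\tilde h_0,\infty)$, and hence $J(\tilde h_0,m)<J(h_0,m)$.

Finally put $\gamma=\frac\pi2-\alpha$ and $h_1=(1+|m|)^{-1/2}$. By~\eqref{mformula} we have $h^2v<h^2m+4\gamma$. So wherever $\gamma\leq\frac12$ and $h\leq h_1$,
\[
h\gamma_h=w\cot\gamma-h^2v\geq3\cot\tfrac12-3>1 .
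\]
Since $\log2>\frac12$, it follows that $\gamma\geq\frac12$ on $[2h_0,h_1]$. Thus $J\geq4\int_{2h_0}^{h_1}h^{-3}dh\to\infty$ as $h_0\to0$.

The solution with data $(h_0,v_0)$ has invariant $m_\pm$ at $r=\pm\infty$ if and only if $v_0=m_+-J(h_0,m_+)$ and
\[
m_+-m_-=J(h_0,m_+)+J(h_0,-m_-).
\]
The right side is continuous in $h_0$ and decreases strictly from $\infty$ to $0$. So there is exactly one such solution if $m_+>m_-$, and none otherwise. This gives (ii).
\end{proof}

\begin{remark}
When $\lambda=0$ we may also rescale and apply $\mathcal C$. This leaves the torsion-free cone, a single other steady soliton with a tip, and a one-parameter family of complete steady solitons on $N\times\R$. Exactly one member of that family has a conical end.
\end{remark}

\section{The case when $\lambda<0$} \label{shrsec}

Now $\mu>0$, and we write $h_*=\sqrt{3/\mu}$. The function $E$ has a negative absolute minimum, attained exactly at the equilibria.

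\subsection{Cylindrical and conical ends}

\begin{lemma}\label{trap}
If a nonconstant solution has $Q\leq0$ and $E<0$ at some point $r_0$, then its right end is cylindrical, with $h\to h_*$, and $Q$ has a negative limit there.
\end{lemma}
\begin{proof}
By~\eqref{mono} we have $Q<0$ and $E\leq E(r_0)<0$ for $r>r_0$. So $h$ stays in a compact subset of $(0,\infty)$ and $\cos^2\alpha<\frac34$. Thus $r_+=\infty$, and using $\mathcal C$ we may assume $\alpha\in(\frac\pi6,\frac{5\pi}6)$. Since $E$ is bounded below and $Q$ is decreasing,~\eqref{mono} gives $\int_{r_0}^\infty\cos^2\alpha\,dr<\infty$.

With $\beta=\frac\pi2$, the right side of~\eqref{vident} is $O(\cos^2\alpha)$, so $v$ is bounded. By Lemma~\ref{basic}(iii), $(h,\alpha)\to(h_*,\frac\pi2)$. Since $Q$ converges, $v\to v_\infty=-\lim Q>0$. The vector $y=(h-h_*,\alpha-\frac\pi2)$ then satisfies
\[
y'=\left[\begin{pmatrix}0&-1\\2\mu&-h_*v_\infty\end{pmatrix}+o(1)\right]y .
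\]
The matrix has negative trace and positive determinant, so $y$ decays exponentially. By~\eqref{system}, all derivatives of $(h,\alpha,v)$ are $O(|y|)$.
\end{proof}

\begin{corollary}\label{mincor}
If $h$ has a local minimum on a nonconstant solution, then at least one end is cylindrical.
\end{corollary}
\begin{proof}
At the minimum $\cos\alpha=0$ and $\mu h^2<3$, so $E<0$. Using $\mathcal R$ we may assume $Q\leq0$ there.
\end{proof}

\begin{proposition}\label{trich}
Each end of a nonconstant solution is a tip, a cylindrical end or a conical end. At a right end of these three types, $Q$ tends to $-\infty$, to a negative number, and to a positive number, respectively. At a left end the signs are reversed.
\end{proposition}
\begin{proof}
By $\mathcal R$ it suffices to consider the right end. Suppose first that the solution has an equilibrium as a limit point there. Then $E$ tends to its absolute minimum along a sequence, so $E$ cannot be nondecreasing. Hence $Q$ is eventually negative, and Lemma~\ref{trap} applies.

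By Lemma~\ref{monend} and Propositions~\ref{tipprop} and~\ref{infprop}, the only case left is that local minima and maxima of $h$ accumulate at $r_+$. We have $E<0$ at each minimum. If $Q\leq0$ at one of them, then Lemma~\ref{trap} applies. Otherwise $Q>0$ everywhere. Then $Q$ is bounded near $r_+$, and $E$ is nondecreasing and therefore negative everywhere, so $|\sin\alpha|>\frac12$. By Lemma~\ref{basic}(i), between each minimum and the next maximum there is a point with $h=h_*$. At these points $v$ is bounded, because $Q$ is. So there is a limit point, which is an equilibrium by Lemma~\ref{basic}(iii). This case has already been treated.

The limits of $Q$ come from~\eqref{tipexp}, Lemma~\ref{trap} and Proposition~\ref{infprop}(i).
\end{proof}

\begin{lemma}\label{conelemma}
For each $\sigma\in\R$ there is, up to equivalence, exactly one solution having a conical end with slope $\sigma$.
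\end{lemma}
\begin{proof}
Put $m=-\mu\sigma$. Choose $h_1$ with $\mu h_1^2\geq12$, and then $K$ with $\frac34\mu K>|m|+4\pi/h_1^2$. For $H>h_1$, solve~\eqref{branch} backwards from $\alpha(H)=0$, $v(H)=m$. By~\eqref{vest} we have $|v-m|\leq4\pi/h^2$. So for $h\geq h_1$ we have $\pm\alpha_h>0$ wherever $\tan\alpha=\pm K$. Hence the solution exists on $[h_1,H]$ and satisfies $|\tan\alpha|<K$ there. Letting $H\to\infty$ along a subsequence gives a branch on $[h_1,\infty)$ with invariant $m$.

For uniqueness, take two branches with invariant $m$, and enlarge $h_1$ so that both are defined on $[h_1,\infty)$. Then $\delta\alpha\to0$. If $\delta\alpha\not\equiv0$, then $|\delta\alpha|$ attains its maximum over $[h_1,\infty)$ at some $h_2$, and we may assume $\delta\alpha(h_2)>0$. By~\eqref{mformula}, $|\delta v|\leq8h_2^{-2}\delta\alpha$ at $h_2$. So at that point
\[
(\delta\alpha)_h\geq h_2(\mu-11h_2^{-2})\,\delta\alpha>0,
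\]
contradicting maximality. Hence $\delta\alpha\equiv0$, and then $\delta v\equiv0$.
\end{proof}

\subsection{Shrinkers with a tip}

\begin{lemma}\label{prufer}
Let $a_0>0$ and $\kappa=\mu-4a_0^2\neq0$. On $S(a_0)$, the functions $s$ and $u$ are nonzero and have the sign of $\kappa$ up to and including the first critical point of $h$. If $h$ has no critical point, this holds everywhere.
\end{lemma}
\begin{proof}
Let $I$ be the interval in question. On $I$ we have $a>0$ and $0<\alpha\leq\frac\pi2$. Indeed, at a first zero of $a$ with $\alpha<\frac\pi2$ we would have $a'=6bc>0$, and $a\neq0$ at a critical point of $h$.

By~\eqref{poly} the pair $(s,u)$ solves a linear homogeneous system, so it never vanishes. Write $s+iu=\kappa\rho e^{i\chi}$ with $\rho>0$. Then~\eqref{poly} gives
\[
\chi'=a-4c\sin2\chi,\qquad\text{that is,}\qquad(\alpha-\chi)'=4c\sin2\chi .
\]
From $(h^7u)'=h^7as$ and~\eqref{tipexp} we get $u\sim\kappa a_0r^2/9$. So we can take $\chi\sim a_0r/9$, and then $0<\chi<\alpha$ for small $r$. As long as these inequalities hold in $I$, the function $\alpha-\chi$ is nondecreasing. Also $\chi$ cannot reach $0$, where $\chi'=a>0$. Hence $0<\chi<\alpha\leq\frac\pi2$ on all of $I$.
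\end{proof}

\begin{proposition}\label{tipshr}
If $a_0\neq0$ and $4a_0^2\neq\mu$, then the right end of $S(a_0)$ is cylindrical.
\end{proposition}
\begin{proof}
Using $\mathcal C$ we may assume $a_0>0$. Suppose the right end is not cylindrical. Then $h$ has no local minimum by Corollary~\ref{mincor}, and by Proposition~\ref{trich} the right end is conical or a tip.

If it is conical, then $h$ has no critical point at all, so $s$ and $u$ have the sign of $\kappa$ everywhere. If $\kappa<0$, this contradicts Proposition~\ref{infprop}(i). If $\kappa>0$, then $b'=cu>0$, so $b>a_0$, which contradicts $h\to\infty$.

If it is a tip, then $h$ has exactly one critical point $r_1$. There $c=0$ and $b=1/h$, so $Q=s/h$, and $\mu h^2-4=uh$ by~\eqref{constraint}. Lemma~\ref{prufer} therefore gives
\begin{equation}\label{sign}
Q\cdot(\mu h^2-4)>0\qquad\text{at } r_1 .
\end{equation}
Now apply $\mathcal R$, followed by $\mathcal C$ if necessary. By Proposition~\ref{tipprop} we obtain a solution $S(\tilde a_0)$ with $\tilde a_0\geq0$. It has two tips and is neither the cone nor the sine-cone, so it also satisfies~\eqref{sign}. But these symmetries preserve $h$ and change the sign of $Q$. This is a contradiction.
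\end{proof}

\subsection{The classification}

For $(h_0,\alpha_0)$ in the strip $\Sigma=(0,\infty)\times(0,\pi)$, let $T(h_0,\alpha_0)$ be the solution which starts on the surface $\{Q=0\}$ with initial data
\[
h=h_0,\qquad\alpha=\alpha_0,\qquad v=(\mu+h_0^{-2})\cot\alpha_0 .
\]

\begin{theorem}\label{shrthm}
Let $\lambda=-4\mu<0$. Up to equivalence, the solutions are exactly the following.
\begin{enumerate}[(i)]
\item The cylinders $h=h_*$, $\alpha=\frac\pi2$, with $s$ an arbitrary constant.
\item The torsion-free cone $S(0)$.
\item The sine-cone $S(\frac12\sqrt\mu)$.
\item The solutions $S(a_0)$ with $a_0\neq0,\pm\frac12\sqrt\mu$. Each has a tip and a cylindrical end.
\item For each $\sigma\neq0$, one complete solution on $N\times\R$ with a cylindrical end and a conical end of slope $\sigma$ and rate $-2$.
\item The solutions $T(h_0,\alpha_0)$ with $(h_0,\alpha_0)\in\Sigma^\circ$. Each is complete on $N\times\R$ and has two cylindrical ends.
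\end{enumerate}
Here $\Sigma^\circ$ is an open subset of $\Sigma$ of full measure. Its complement consists of the point $(h_*,\frac\pi2)$ and two analytic curves, which represent the solutions $S(a_0)$ with $a_0>0$ and with $a_0<0$, and which meet only at the sine-cone $(2/\sqrt\mu,\frac\pi2)$. The set $\Sigma^\circ$ contains every point other than $(h_*,\frac\pi2)$ at which $20\cos^2\alpha_0+4\mu h_0^2<15$. All the cylindrical ends have radius $h_*$.
\end{theorem}
\begin{proof}
The constant solutions give (i). By Propositions~\ref{tipprop} and~\ref{tipshr}, the solutions with a tip are those in (ii), (iii) and (iv).

By Lemma~\ref{conelemma}, for each $\sigma$ there is one solution with a conical end of slope $\sigma$, which we take to be the right end. For $\sigma=0$ it is $S(0)$. For $\sigma\neq0$ it is not among (ii)--(iv), so its left end is not a tip. Since $Q$ is decreasing and has a positive limit on the right, it is positive everywhere. By Proposition~\ref{trich} the left end is therefore not conical, so it is cylindrical. This gives (v).

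By Proposition~\ref{trich}, every other solution has two cylindrical ends, and $Q$ changes sign on it. Now a nonconstant solution has at most one zero of $Q$. At such a zero $\sin\alpha\neq0$, and $\mathcal R$ changes the sign of $\sin\alpha$. So $T$ is a bijection from $\Sigma\setminus\{(h_*,\frac\pi2)\}$ to the equivalence classes of nonconstant solutions on which $Q$ vanishes. These are the solutions with two cylindrical ends, together with the $S(a_0)$ for $a_0\neq0$. Let $\Sigma^\circ$ be the set corresponding to the former.

Since $Q'<0$, the zero of $Q$ on $S(a_0)$ depends analytically on $a_0$, so the latter solutions trace out two analytic curves. Distinct values of $a_0$ give equivalent solutions only if there are two tips, that is, only for the sine-cone. Near a cylindrical right end we have $Q<0$ and $E<0$, and this is an open condition on the initial data. So Lemma~\ref{trap}, applied at both ends, shows that $\Sigma^\circ$ is open. The same lemma shows that it contains the stated region, which is where $E<0$.
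\end{proof}

\section{Compact solitons and the case when $N^6=S^6$} \label{spheresec}

\begin{corollary}\label{circle}
For any $X$ and $\lambda$, a warped soliton on $N\times S^1$ is a cylinder, with $\lambda<0$, $h^2=-12/\lambda$ and $\cos\alpha=0$.
\end{corollary}
\begin{proof}
By Lemma~\ref{Xlemma} and Proposition~\ref{systemprop} we get a periodic solution of~\eqref{system}. It is constant by Lemma~\ref{basic}(i).
\end{proof}

Now let $N=S^6=\G/\mathrm{SU}(3)$ with its standard nearly K\"ahler structure, and let $\G$ act on $\R^7$ and on $S^7\subset\R^7\oplus\R$ in the usual way.

\begin{corollary}\label{spherecor}
Up to equivariant diffeomorphism, the sign of $\ph$, and the addition to $X$ of a vector field preserving $\psi$, the following hold.
\begin{enumerate}[(i)]
\item For each $\lambda$, the complete $\G$-invariant solitons on $\R^7$ are exactly the $S(a_0)$ with $a_0\in\R$, where $a_0\neq\pm\frac14\sqrt{-\lambda}$ if $\lambda<0$.
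\item The only $\G$-invariant solitons on $S^7$ are the round nearly parallel structures.
\item The complete $\G$-invariant solitons on $S^6\times\R$ are those in Theorem~\ref{expthm}(ii) and Theorem~\ref{shrthm}(i), (v), (vi).
\end{enumerate}
\end{corollary}
\begin{proof}
An invariant $3$-form on $S^6\times L^1$ is a combination of $\Re\Omega$, $\Im\Omega$ and $dr\wedge\omega$ with coefficients depending on $r$. So, away from the fixed points, an invariant $\G$-structure has the form~\eqref{ansatz} for a suitable coordinate $r$ (compare~\cite{CS}), and each fixed point is a tip. By Lemma~\ref{Xlemma} and Theorems~\ref{expthm} and~\ref{shrthm}, it remains to check that every tip is a smooth point.

Use $h$ as the radial coordinate on $\R^7$ near a tip. Let $(\ph_0,\psi_0)$ be the flat structure, $V=h\partial_h$, and $V^\flat=h\,dh$. Then
\[
\ph=\cos\alpha\;\ph_0+b\,V\hook\psi_0+b^2\sec\alpha\;V^\flat\wedge(V\hook\ph_0),\qquad X=\frac{s\cos\alpha}{h}\,V .
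\]
By Proposition~\ref{tipprop}, all the coefficients are even analytic functions of $h$. So $\ph$ and $X$ are smooth at the origin, where $\ph=\ph_0$. Finally, the sine-cone over $S^6$ is a round sphere, and it has $d\ph=4a_0\psi$ by~\eqref{dphi}.
\end{proof}

\begin{remark}
On every complete end $v$ is bounded, so $|s|\leq h\sqrt{\mu^2+v^2}$ grows at most linearly in $r$. Hence $X=s\partial_r$ is a complete vector field on each of the complete solitons above. Each of them therefore gives a solution $\psi(t)=(1+\frac12\lambda t)^2f_t^*\psi$ of the coflow for as long as $1+\frac12\lambda t>0$, where $f_t$ is the flow of $(1+\frac12\lambda t)^{-1}X$. We do not address which of the shrinkers arise as singularity models on compact manifolds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} L.~Bagaglini and A.~Fino, \emph{The Laplacian coflow on almost-abelian Lie groups}, arXiv:1711.03751.

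\bibitem{Bryant} R.~Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, G\"okova, 2006, pp.~75--109.

\bibitem{CS} R.~Cleyton and A.~Swann, \emph{Cohomogeneity-one $G_2$-structures}, J. Geom. Phys. \textbf{44} (2002), 202--220.

\bibitem{CSS} J.~Clutterbuck, O.~C. Schn\"urer, and F.~Schulze, \emph{Stability of translating solutions to mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{29} (2007), 281--293.

\bibitem{CL} E.~A. Coddington and N.~Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, New York, 1955.

\bibitem{Grigorian13} S.~Grigorian, \emph{Short-time behaviour of a modified Laplacian coflow of $G_2$-structures}, Adv. Math. \textbf{248} (2013), 378--415.

\bibitem{Grigorian16} S.~Grigorian, \emph{Modified Laplacian coflow of $G_2$-structures on manifolds with symmetry}, arXiv:1504.05506.

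\bibitem{HJN} M.~Haskins, R.~Juneman, and J.~Nordstr\"om, \emph{$\mathrm{Sp}(2)$-invariant expanders and shrinkers in Laplacian flow}, arXiv:2501.05437.

\bibitem{HN} M.~Haskins and J.~Nordstr\"om, \emph{Cohomogeneity-one solitons in Laplacian flow: local, smoothly-closing and steady solitons}, arXiv:2112.09095.

\bibitem{IK} T.~A. Ivey and S.~Karigiannis, \emph{Cohomogeneity one solitons for the isometric flow of $G_2$-structures}, arXiv:2402.01420.

\bibitem{KMT} S.~Karigiannis, B.~McKay, and M.-P. Tsui, \emph{Soliton solutions for the Laplacian coflow of some $G_2$-structures with symmetry}, Differential Geom. Appl. \textbf{30} (2012), 318--333; arXiv:1108.2192.

\bibitem{KL} I.~Kath and J.~Lauret, \emph{A new example of a compact ERP $G_2$-structure}, arXiv:2005.02462.

\bibitem{KM} S.~J. Kleene and N.~M. M\o ller, \emph{Self-shrinkers with a rotational symmetry}, arXiv:1008.1609.

\bibitem{MOV} V.~Manero, A.~Otal, and R.~Villacampa, \emph{Laplacian coflow for warped $G_2$-structures}, Differential Geom. Appl. \textbf{69} (2020), 101593.

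\bibitem{MS} A.~J. Moreno and H.~N. S\'a Earp, \emph{Explicit soliton for the Laplacian co-flow on a solvmanifold}, arXiv:1902.02874.

\bibitem{MSa} A.~J. Moreno and J.~Saavedra, \emph{On the Laplacian coflow of invariant $G_2$-structures and its solitons}, arXiv:2304.14930.

\end{thebibliography}

\end{document}
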